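\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rb}{\overline{\mathbb{R}^n}}
\newcommand{\dB}{\mathrm{d}^{\mathcal B}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title[Transverse and mixed ray transforms]{An elementary proof of the invertibility of local transverse and mixed ray transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In dimension $n\geq 3$, Uhlmann and Zhai proved that the transverse ray transform of vector fields and the mixed ray transform of $(1,1)$-tensors are injective, modulo their natural kernels, near a strictly convex boundary point, and globally in the presence of a strictly convex function. We give a short proof of these theorems. It compares the transforms with convolution operators, and needs neither a pseudodifferential calculus nor elliptic boundary problems.
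\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact Riemannian manifold of dimension $n\geq3$ with smooth boundary, contained in a manifold $(\widetilde M,g)$ of the same dimension without boundary. Tensor fields on $M$ are smooth up to $\partial M$, and a $(1,1)$-tensor is viewed as an endomorphism of the tangent space. Suppose that $\gamma$ is a geodesic whose ends lie on $\partial M$, and that $\eta$ is a parallel covector field along $\gamma$ with $\eta(\dot\gamma)=0$. The transverse ray transform of a vector field and the mixed ray transform of a $(1,1)$-tensor field are
\[
T_1f(\gamma,\eta)=\int \eta\big(f(\gamma(t))\big)\,dt,\qquad
L_{1,1}f(\gamma,\eta)=\int \eta\big(f(\gamma(t))\dot\gamma(t)\big)\,dt .
\]
We call $\gamma$ \emph{$O$-local} if it is contained in the set $O\subset M$.

Multiples of the identity are invisible to $L_{1,1}$, so one restricts this transform to trace-free fields. Put
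\[
\mathcal Bf=f-\tfrac1n(\operatorname{tr}f)\,\Id,\qquad \dB v=\mathcal B\nabla v .
\]
Since $\eta((\dB v)\dot\gamma)=\frac{d}{dt}\eta(v)$, the field $\dB v$ is invisible as well when $v|_{\partial M}=0$. The question is whether $T_1$ is injective, and whether these fields make up the whole kernel of $L_{1,1}$.

Both transforms are treated in Sharafutdinov's book \cite{Sh}, in connection with polarization and elastic shear waves, and injectivity is proved there under curvature restrictions. For the mixed transform on simple manifolds, see \cite{HSZ} in dimension two and \cite{HSUZ} for generic metrics in dimension three.

The local theory begins with the theorem of Uhlmann and Vasy \cite{UV} for functions, which rests on Melrose's scattering calculus. It was extended to longitudinal transforms of tensors in \cite{SUV1,HUZ} and to invertible matrix weights in \cite{PSUZ}. Vasy \cite{V} later streamlined the scalar case by means of a semiclassical calculus. Uhlmann and Zhai \cite{UZ1} answered the question above near a strictly convex boundary point, and globally when $\partial M$ is strictly convex and $M$ carries a strictly convex function, that is, one with positive definite Hessian. They treat higher orders in \cite{UZ2}. For $L_{1,1}$, their proof combines the scattering calculus with Dirichlet problems for a Witten-type Laplacian on three nested domains, Poisson operators, and Korn and Poincar\'e inequalities.

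Here we reprove the four theorems of \cite{UZ1}, as Theorems \ref{th1}--\ref{th4}, without using any earlier result on ray transforms. The stability and reconstruction formulas that the scattering method also provides are not pursued. The argument is short for three reasons.
\begin{itemize}
\item After a parabolic rescaling, the weighted and averaged transform is close to a convolution. The two kernels have the same leading singularity, so their difference has an integrable gradient, and Minkowski's inequality replaces the symbol calculus.
\item Ellipticity of the convolution, at finite and at infinite frequencies, reduces to linear algebra on a hyperplane.
\item The gauge is fixed on all of $\R^n$ by a Neumann series, and the boundary condition comes from an ordinary differential equation. The global potential is given by a formula, so nothing has to be patched.
\end{itemize}

Several ingredients are borrowed. Exponential weights, averages over nearly tangent geodesics and layer stripping come from \cite{UV}. The parabolic scaling with a small parameter is that of \cite{V}, and the way we let the parameter tend to zero is Carleman's classical argument. Eptaminitakis and Graham \cite{EG} used a Schur test to perturb the connection in the operator of \cite{UV}, relying on \cite{UV} for the unperturbed estimate. Weighted solenoidal gauges appear in \cite{SUV1}, and the passage from such a gauge to a normal gauge in \cite{SUV2}. The use of the solution of the transport equation in layer stripping goes back to \cite{PSUZ}.

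Section \ref{s2} sets up the comparison for both transforms at once. Section \ref{s3} deals with $T_1$, and Section \ref{s4} with $L_{1,1}$.

\section{Setting up the comparison with a flat model}\label{s2}

\subsection{Rewriting the transforms}
Let $\ell=0$ for $T_1$ and $\ell=1$ for $L_{1,1}$. Thus $F\theta^\ell$ means the vector $F$ in the first case, and the matrix $F$ applied to $\theta$ in the second. Given a connection, let $\gamma_{z,\theta}$ be the geodesic with initial data $(z,\theta)$. Let $f_{z,\theta}(t)$ be the tensor $f(\gamma_{z,\theta}(t))$, parallel transported back to $z$. The transform of $f$ vanishes on a segment $\gamma_{z,\theta}([t_1,t_2])$ for every $\eta$ if and only if
\begin{equation}\label{wedge}
\int_{t_1}^{t_2}\theta\wedge f_{z,\theta}(t)\theta^\ell\,dt=0 .
\end{equation}
We also have
\begin{equation}\label{ftc}
\theta\wedge(\dB v)_{z,\theta}(t)\theta=\theta\wedge(\nabla v)_{z,\theta}(t)\theta=\frac{d}{dt}\,\theta\wedge v_{z,\theta}(t).
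\end{equation}
These formulas involve the connection but not the metric.

\subsection{Geodesics after rescaling}
Assume that $\partial M$ is strictly convex at $p$. Take boundary normal coordinates $(s,y)$ centered at $p$, with $s\leq0$ on $M$. After a linear change of $y$, we have $\operatorname{Hess}s(\partial_{y^i},\partial_{y^j})=2\delta_{ij}$ at $p$. Set $x=s-|y|^2/2$ and use $z=(x,y)$ as coordinates. We write vectors as $V=(V_x,V_y)$ and Christoffel symbols as a bilinear map $\Gamma[V,V']$. The $x$-lines are geodesics and $\operatorname{Hess}x=-\Gamma^x$. Hence $\Gamma[\partial_x,\partial_x]=0$ and $\Gamma^x_{ij}(p)=-\delta_{ij}$, where $i,j$ are $y$-indices. We shall work in the caps
\[
O_c=\{-c<x\leq-|y|^2/2\}.
\]
Let $\tilde x\in C^\infty(\widetilde M)$ be equal to $x$ near $p$ and negative on $M\setminus\{p\}$. Then $O_c=\{\tilde x>-c\}\cap M$ for small $c$.

Our model is the connection on $\R^n$ with the constant coefficients
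\[
\Gamma^0[V,V']=-(V_y\cdot V'_y)\,\partial_x .
\]
Its geodesics $z+w(t)$, and the parallel transport along them, are given by
\begin{equation}\label{model}
w(t)=\big(t\theta_x+\tfrac12t^2|\theta_y|^2,\ t\theta_y\big),\qquad P_tV=V+t(\theta_y\cdot V_y)\,\partial_x .
\end{equation}
Given a small $\ep>0$, replace $\Gamma$ by $\beta\Gamma+(1-\beta)\Gamma^0$, where $0\leq\beta\leq1$ is a cutoff equal to $1$ near $p$. If $\supp\beta$ is small enough, the new connection satisfies
\begin{equation}\label{gamma}
|\Gamma^x_{ij}+\delta_{ij}|\leq\ep,\qquad \Gamma[\partial_x,\partial_x]=0\qquad\text{on all of }\R^n .
\end{equation}
Let $\Gamma^h$ be its pullback under $\delta_h(x,y)=(h^2x,hy)$, and put
\[
\Sigma=\{\theta\in\mathbb S^{n-1}:|\theta_x|<|\theta_y|\}.
\]

\begin{lemma}\label{geo}
Let $\ep$ be small, and then let $r>0$ be small enough. For all sufficiently small $h$, the connection $\Gamma^h$ has the following properties at every $z\in\R^n$, with $C$ depending only on $n$.

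\emph{(a)} If $\theta\in\Sigma$, $|t|\leq r/h$ and $w=\gamma_{z,\theta}(t)-z$, then
\[
w_x\geq t^2/8-|t|,\qquad |w|\leq3|t|+t^2,\qquad |\delta_hw|\leq2r .
\]

\emph{(b)} On the set $|\delta_hw|<3r$, the map $\nu\mapsto\exp_z\nu-z$ has a smooth inverse $\nu(z,w)$, equal to $t\theta$ at the points $w$ of \emph{(a)}. If $P(z,w)$ is the parallel transport along the corresponding geodesic from $z$ to $z+w$, then
\begin{equation}\label{taylor}
\nu=w+a(z,w)[w,w],\qquad P^{\pm1}=\Id+b_\pm(z,w)[w,\,\cdot\,],
\end{equation}
where $a-\frac12\Gamma^0$, $b_\pm\pm\Gamma^0$ and their $w$-derivatives of order at most two are bounded by $C\ep$. Moreover $|\Gamma^h-\Gamma^0|\leq C\ep$.
\end{lemma}

\begin{proof}
(a) We have $\delta_h\gamma_{z,\theta}(t)=\tilde\gamma(ht)$, where $\tilde\gamma$ is a geodesic of $\Gamma$ with initial velocity $(h\theta_x,\theta_y)$. Up to time $r$, its velocity is $(0,\theta_y)+O(h+r)$, and $\frac12\leq|\theta_y|^2\leq1$. So its speed is at most $2$, and by \eqref{gamma} the $x$-component of its acceleration lies in $[\frac14,2]$. It follows that $\frac14\leq\ddot\gamma_x\leq2$ and $|\dot\gamma_y|\leq2$ for $\gamma=\gamma_{z,\theta}$. Now integrate.

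(b) Since $\Gamma$ is constant outside a compact set, its maps $\nu$ and $P^{\pm1}$ are smooth on a ball in $w$ of fixed radius, with derivatives bounded uniformly in $z$. Taylor's formula gives \eqref{taylor} for $\Gamma$, with $a(z,0)=\frac12\Gamma(z)$ and $b_\pm(z,0)=\mp\Gamma(z)$. For small $r$, the components $a^x_{ij}$ and $(b_\pm)^x_{ij}$ are therefore within $2\ep$ of their model values when $|w|<3r$. Passing to $\Gamma^h$ replaces $a(z,w)$ by
\[
\delta_h^{-1}a(\delta_hz,\delta_hw)[\delta_h\,\cdot\,,\delta_h\,\cdot\,],
\]
and likewise for $b_\pm$ and $\Gamma$. The components with indices ${}^x_{ij}$ acquire no factor of $h$. All other components, and all $w$-derivatives, acquire a positive power of $h$.
\end{proof}

For $\Gamma^0$, the first two inequalities in (a) hold for all $t$, and \eqref{taylor} holds for all $w$ with $a=\frac12\Gamma^0$ and $b_\pm=\mp\Gamma^0$.

\subsection{The averaged transform}
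Fix an even $\psi\in C_c^\infty((-1,1))$ equal to $1$ on $[-\frac12,\frac12]$, and put $\psi_h(t)=\psi(ht/r)$. For $\chi\in C_c^\infty(\Sigma;\R^m)$ and a field $u$ on $\R^n$, define
\begin{equation}\label{A}
Au(z)=e^{x}\int_\Sigma\chi(\theta)\otimes\int_\R\psi_h(t)\,\theta\wedge(e^{-x}u)_{z,\theta}(t)\theta^\ell\,dt\,d\theta,
\end{equation}
using the connection $\Gamma^h$. Define $A_0$ in the same way, using $\Gamma^0$ and omitting $\psi_h$. The substitution $t\theta=\nu(z,w)$ gives
\begin{equation}\label{K}
Au(z)=\int K(z,w)u(z+w)\,dw,\qquad K=e^{-w_x}\psi_h(|\nu|)\,\kappa(\nu)J,
\end{equation}
where
\[
\kappa(\nu)F=|\nu|^{1-n}\sum_{\theta=\pm\nu/|\nu|}\chi(\theta)\otimes(\theta\wedge F\theta^\ell),\qquad
JF=(\det\partial_w\nu)\,P^{-1}FP^\ell .
\]
The function $\kappa$ is smooth away from $0$ and homogeneous of degree $1-n$. By Lemma \ref{geo}, $K(z,\cdot)$ is supported in $|\delta_hw|\leq2r$. The corresponding objects $K_0,\nu_0,J_0$ of the model do not depend on $z$. Thus $A_0$ is a Fourier multiplier, with symbol
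\begin{equation}\label{symbol}
\alpha(\zeta)F=\int_\Sigma\chi(\theta)\otimes\int_\R e^{\tilde\zeta\cdot w(t)}\,\theta\wedge P_t^{-1}F(P_t\theta)^\ell\,dt\,d\theta,
\qquad\tilde\zeta=(i\zeta_x-1,\,i\zeta_y).
\end{equation}
Let $\Rb$ be the radial compactification of $\R^n$. We represent a point at infinity by a unit vector $\zeta$, and for such a point we put $\tilde\zeta=i\zeta$. Write $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$, and let $\|\cdot\|$ and $\|\cdot\|_{-1}$ be the norms of $L^2(\R^n)$ and $H^{-1}(\R^n)$.

\begin{lemma}\label{comp}
Fix $\chi$.

\emph{(a)} Given $\sigma>0$, if $\ep$ is small enough, then $\|(A-A_0)u\|\leq\sigma\|u\|_{-1}$ for all sufficiently small $h$.

\emph{(b)} The function $\langle\zeta\rangle\alpha(\zeta)$ has a continuous extension $\alpha_\chi$ to $\Rb$. At infinity,
\[
\alpha_\chi(\zeta)F=2\pi\int_{\Sigma\cap\zeta^\perp}\chi(\theta)\otimes(\theta\wedge F\theta^\ell)\,d\theta .
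\]
In particular, $A_0$ and $A$ are bounded from $H^{-1}$ to $L^2$.
\end{lemma}

\begin{proof}
(a) The constants in this proof are independent of $z,\ep,r$ and of $h\leq r$. Suppose that $|w|\geq1$ and $w\in\supp K(z,\cdot)$. Lemma \ref{geo}(a), with $|t|=|\nu|$, gives $|\nu|\geq\frac14$ and $w_x\geq|w|/16-C$. By \eqref{taylor}, the functions $\nu$ and $J$ and their first derivatives grow at most polynomially in $w$. The same is true for the model, so
\begin{equation}\label{far}
|K|+|\partial_wK|+|K_0|+|\partial_wK_0|\leq Ce^{-|w|/20},\qquad|w|\geq1 .
\end{equation}

Next let $|w|\leq R$, with $R\geq1$ fixed. For small $h$ we have $\psi_h(|\nu|)=1$ there, and \eqref{taylor} gives
\[
|\partial_w^j(\nu-\nu_0)|\leq C_R\,\ep|w|^{2-j},\qquad|\partial_w^j(J-J_0)|\leq C_R\,\ep|w|^{1-j},\qquad j=0,1 .
\]
Since $\nu_0=w-\frac12|w_y|^2\partial_x$, we have $|\nu_0|\geq|w|/C_R$. If $\ep$ is small, a bound of the same form holds on the segment from $\nu_0$ to $\nu$. The mean value theorem and the estimates $|\partial^j\kappa(\nu)|\leq C|\nu|^{1-n-j}$, $j\leq2$, then yield
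\begin{equation}\label{near}
|K-K_0|\leq C_R\,\ep|w|^{2-n},\qquad|\partial_w(K-K_0)|\leq C_R\,\ep|w|^{1-n}.
\end{equation}
Hence $K-K_0$ belongs to $W^{1,1}$ as a function of $w$, and
\[
\int\sup_z\big(|K-K_0|+|\partial_w(K-K_0)|\big)\,dw\leq C_R\,\ep+Ce^{-R/40}.
\]
Write $u=u_0+\sum\partial_ku_k$ with $\sum_{k\geq0}\|u_k\|\leq C\|u\|_{-1}$, and integrate by parts in $w$. Minkowski's inequality gives
\[
\|(A-A_0)u\|\leq C(C_R\,\ep+e^{-R/40})\|u\|_{-1}.
\]
Choose first $R$ and then $\ep$.

(b) The symbol $\alpha$ is continuous because $K_0\in L^1$. Put $K_1=e^{-|w|^2/2}\kappa(w)$. Since $\nu_0=w+O(|w|^2)$ and $J_0=\Id+O(|w|)$, the computation leading to \eqref{near}, together with \eqref{far}, shows that $K_0-K_1\in W^{1,1}$. By the Riemann--Lebesgue lemma, its Fourier transform is $o(|\zeta|^{-1})$. Computing the transform of $K_1$ in polar coordinates, we get
\[
\alpha(\zeta)F=\sqrt{2\pi}\int_\Sigma e^{-(\theta\cdot\zeta)^2/2}\chi(\theta)\otimes(\theta\wedge F\theta^\ell)\,d\theta+o(|\zeta|^{-1}).
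\]
As $|\zeta|\to\infty$, the measure $|\zeta|e^{-(\theta\cdot\zeta)^2/2}d\theta$ concentrates on the equator $\theta\cdot\zeta=0$ with density $\sqrt{2\pi}$, uniformly in the direction of $\zeta$.
\end{proof}

The next lemma contains the only computation with symbols that we need.

\begin{lemma}\label{hyper}
Let $\zeta\in\Rb$, and let $F$ be a complex vector or matrix with $\alpha_\chi(\zeta)F=0$ for every $\chi\in C_c^\infty(\Sigma)$. If $\ell=1$ and $\zeta$ is finite, assume also that $F\partial_x=0$. Then $\theta\wedge F\theta^\ell=0$ for all $\theta$ in the hyperplane
\[
H_\zeta=\{\theta\in\C^n:\tilde\zeta\cdot\theta=0\}.
\]
\end{lemma}

\begin{proof}
If $\zeta$ is at infinity, the homogeneous polynomial $\theta\wedge F\theta^\ell$ vanishes on $\Sigma\cap\zeta^\perp$. This set is open in the unit sphere of $\zeta^\perp$. It is nonempty, because for $n\geq3$ that sphere contains a vector with $\theta_x=0$. So the polynomial vanishes on $\zeta^\perp$ and on its complexification.

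If $\zeta$ is finite, the inner integral in \eqref{symbol} vanishes for every $\theta\in\Sigma$. Take $\theta=(0,\omega)$ with $|\omega|=1$. Then $P_t\theta=(t,\omega)$, so $F(P_t\theta)^\ell$ does not depend on $t$. The integrand is thus an affine function of $t$ times the Gaussian $\exp(\tilde\zeta_xt^2/2+t\,\tilde\zeta_y\cdot\omega)$. The integral is therefore a nonzero multiple of the value of this affine function at $t_*=-\tilde\zeta_y\cdot\omega/\tilde\zeta_x$. Applying $P_{t_*}$ to both factors of the wedge product, we obtain $\theta_*\wedge F\theta_*^\ell=0$ for $\theta_*=(t_*,\omega)$. This identity is polynomial and homogeneous in $\omega$, so it holds for all $\omega\in\C^{n-1}$. The vectors $\theta_*$ then fill $H_\zeta$.
\end{proof}

We now bring in the data. Take $c<r^2/40$ so small that, near $\overline{O_c}$, we have $\beta=1$ and $\partial M$ is strictly convex. From here on, $C$ and $N$ are constants independent of $h$.

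\begin{lemma}\label{data}
Suppose that the transform of $f$ vanishes on all $O_c$-local geodesics. Extend $f|_{O_c}$ by zero to $\R^n$, and put $u_h=e^x\delta_h^*f$. Then
\[
\|u_h\|\leq Ch^{-N},\qquad\|Au_h\|\leq Ch^{-N}e^{-c/h^2}.
\]
\end{lemma}

\begin{proof}
The field $\delta_h^*f$ is $O(h^{-2})$ and lives on the rescaled cap $\{-c/h^2<x\leq-|y|^2/2\}$. This gives the first bound. For $\theta\in\Sigma$, $|t|\leq r/h$ and small $h$, Lemma \ref{geo}(a) shows that
\begin{equation}\label{ends}
w_x\geq-2,\qquad\text{and}\qquad w_x\geq\frac{r^2}{40h^2}\quad\text{if }|t|\geq\frac r{2h}.
\end{equation}

Suppose that $x>2-c/h^2$. Each geodesic in \eqref{A} then stays above the bottom of the cap, and lies outside the cap for $|t|\geq r/2h$. By strict convexity, it meets the cap in finitely many local geodesics and points of tangency, and $\psi_h=1$ on all of them. So $Au_h(z)=0$ by \eqref{wedge}.

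If instead $x\leq2-c/h^2$, the factor $e^x$ in \eqref{A} is at most $Ce^{-c/h^2}$, and the integral is $O(h^{-N})$. Finally, $Au_h$ is supported in a ball of radius $O(h^{-2})$.
\end{proof}

To undo the rescaling, we use the following fact about a family of distributional fields $f_h$ and a number $\tau\geq0$:
\begin{equation}\label{limit}
\|e^x\delta_h^*f_h\|_{-1}\leq Ch^{-N}e^{-\tau/h^2}\quad\Longrightarrow\quad f_h\to0\ \text{ in }\mathcal D'(\{x>-\tau\}).
\end{equation}
Indeed, a test function $\phi$ on this half-space is supported in $\{x\geq-\tau'\}$ for some $\tau'<\tau$, and then $\|e^{-x}\phi\circ\delta_h\|_{H^1}\leq Ch^{-N}e^{\tau'/h^2}$.

The parameters will always be chosen in the order $\chi,\ep,r,c$, independently of $f$. After that, $h$ tends to $0$.

\section{The transverse ray transform of $1+0$ tensors}\label{s3}

In this section $\ell=0$.

\begin{lemma}\label{ell0}
There are $\chi$ and $C_0$ such that $\|u\|_{-1}\leq C_0\|A_0u\|$ for all vector fields $u\in H^{-1}$.
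\end{lemma}

\begin{proof}
Let $\zeta\in\Rb$. By Lemma \ref{hyper}, a vector annihilated by all the $\alpha_\chi(\zeta)$ is parallel to every vector of $H_\zeta$. Since $\dim H_\zeta\geq2$, it is zero. So finitely many of the maps $\alpha_\chi(\zeta)$ already have no common kernel, and by continuity the same functions $\chi$ work near $\zeta$. Cover the compact set $\Rb$ by finitely many such neighborhoods, and take all the functions involved as the components of one $\chi$. Then $\alpha_\chi$ is injective everywhere on $\Rb$, hence uniformly so. Plancherel's theorem finishes the proof.
\end{proof}

\begin{theorem}\label{th1}
Let $\partial M$ be strictly convex at $p$. There is $\tilde x\in C^\infty(\widetilde M)$ such that, for every sufficiently small $c>0$, the values of $T_1f$ on the geodesics local to the neighborhood $O_p=\{\tilde x>-c\}\cap M$ of $p$ determine the vector field $f$ in $O_p$.
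\end{theorem}

\begin{proof}
Take $\chi$ from Lemma \ref{ell0}, and $\ep$ from Lemma \ref{comp}(a) with $\sigma=1/(2C_0)$. Then $\|u\|_{-1}\leq2C_0\|Au\|$ for small $h$. By linearity, we may assume that the data of $f$ vanish. Lemma \ref{data} gives $\|u_h\|_{-1}\leq Ch^{-N}e^{-c/h^2}$, so $f=0$ in $O_p=O_c$ by \eqref{limit}.
\end{proof}

\begin{theorem}\label{th2}
Suppose that $\partial M$ is strictly convex and that $M$ carries a smooth strictly convex function $\rho$. If $T_1f=0$, then $f=0$.
\end{theorem}

\begin{proof}
The second derivative of $\rho$ along unit speed geodesics has a positive lower bound, so every geodesic reaches $\partial M$ in both directions. By Theorem \ref{th1}, $f$ vanishes near $\partial M$.

Suppose that $f\neq0$, and let $p$ maximize $\rho$ on $\supp f$. If $d\rho(p)=0$, then $p$ is a strict local minimum of $\rho$, hence an isolated point of $\supp f$. This is impossible, since $f$ is continuous. Therefore $M'=\{\rho\leq\rho(p)\}$, which contains $\supp f$, has a smooth strictly convex boundary near $p$. A geodesic that leaves $M'$ never returns to it, so the transform of $f$ vanishes on the local geodesics of $M'$ near $p$. The proof of Theorem \ref{th1} involves only a neighborhood of $p$, so it applies to $M'$. Hence $f=0$ near $p$, a contradiction.
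\end{proof}

\section{The mixed ray transform of $1+1$ tensors}\label{s4}

Now let $\ell=1$. Define $D=e^x\dB e^{-x}$ using the connection $\Gamma^h$, and define $D_0$ in the same way using $\Gamma^0$. By Lemma \ref{geo}, $D-D_0$ is multiplication by a function bounded by $C\ep$, with $C$ depending only on $n$. Let $D_0^*$ be the formal Euclidean adjoint of $D_0$, acting on trace-free fields.

\subsection{Ellipticity}
The symbol of $D_0$ is $\mathcal BS(\zeta)$, where
\[
S(\zeta)V=V\otimes\tilde\zeta+\Gamma^0[\,\cdot\,,V],\qquad(V\otimes\tilde\zeta)\theta=(\tilde\zeta\cdot\theta)V .
\]
The function $\langle\zeta\rangle^{-1}\mathcal BS(\zeta)$ has a continuous extension $d(\zeta)$ to $\Rb$. At infinity, $d(\zeta)V=\mathcal B(V\otimes\tilde\zeta)$.

\begin{lemma}\label{ell1}
The operator $D_0^*D_0:L^2\to H^{-2}$ is invertible. There are $\chi$ and $C_0$ such that $\|u\|_{-1}\leq C_0\|A_0u\|$ for all trace-free $u\in H^{-1}$ with $D_0^*u=0$.
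\end{lemma}

\begin{proof}
The matrices $S(\zeta)V$ and $V\otimes\tilde\zeta$ have rank at most $2<n$, so they are multiples of the identity only if they vanish. At finite points, $(S(\zeta)V)\partial_x=\tilde\zeta_xV$ with $\tilde\zeta_x\neq0$. Hence $d(\zeta)$ is injective on all of $\Rb$, and the first assertion follows by compactness and Plancherel's theorem.

We claim that a trace-free $F$ annihilated by all the $\alpha_\chi(\zeta)$ lies in the range of $d(\zeta)$. Note that if every nonzero vector of $H_\zeta$ is an eigenvector of a matrix, then the matrix is scalar on $H_\zeta$, and so has the form $\lambda\,\Id+V'\otimes\tilde\zeta$. At infinity, Lemma \ref{hyper} shows that $F$ has this form, and we apply $\mathcal B$.

Let $\zeta$ be finite. Formula \eqref{ftc} for $v=e^{\tilde\zeta\cdot z}V$ shows that $\alpha(\zeta)S(\zeta)=0$. Choose $V$ so that $F'=F-S(\zeta)V$ satisfies $F'\partial_x=0$. Lemma \ref{hyper} then gives $F'=\lambda\,\Id+V'\otimes\tilde\zeta$. Evaluating on $\partial_x$ shows that $V'$ is a multiple of $\partial_x$, so that $V'\otimes\tilde\zeta=S(\zeta)V'$. Thus $F=\mathcal BS(\zeta)(V+V')$, which proves the claim.

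Consequently $d(\zeta)^*$ and the maps $\alpha_\chi(\zeta)$ have no common kernel among trace-free matrices. The covering argument of Lemma \ref{ell0} gives one $\chi$ such that
\[
|F|\leq C\big(|\alpha_\chi(\zeta)F|+|d(\zeta)^*F|\big)
\]
for all $\zeta$ and all trace-free $F$. Plancherel's theorem gives the second assertion.
\end{proof}

\subsection{The gauge and the main results}
Fix $\chi$ as in Lemma \ref{ell1}.

\begin{lemma}\label{gauge}
If $\ep$ is small enough, the following holds for all sufficiently small $h$. For every trace-free $u\in L^2$ there is a vector field $q\in L^2$ with $\|q\|\leq C\|u\|$ and
\[
\|u-Dq\|_{-1}\leq C\|Au\|+Ch^{-N}e^{-r^2/(40h^2)}\|u\| .
\]
\end{lemma}

\begin{proof}
The operator $D_0^*D:L^2\to H^{-2}$ differs from $D_0^*D_0$ by $O(\ep)$ in norm. For small $\ep$ it is therefore invertible, uniformly in $h$. Put $q=(D_0^*D)^{-1}D_0^*u$, so that $D_0^*(u-Dq)=0$. Lemma \ref{ell1} and Lemma \ref{comp}(a), with $\sigma=1/(2C_0)$, give
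\[
\|u-Dq\|_{-1}\leq2C_0\big(\|Au\|+\|ADq\|\big).
\]
It remains to bound $AD$ on $L^2$. By density it suffices to consider $q\in C_c^\infty$. Then \eqref{ftc} and an integration by parts give
\[
ADq(z)=-e^x\int_\Sigma\chi(\theta)\otimes\int_\R\psi_h'(t)\,\theta\wedge(e^{-x}q)_{z,\theta}(t)\,dt\,d\theta .
\]
Here $r/2h\leq|t|\leq r/h$. The kernel of this operator, computed as in \eqref{K}, is supported in $|w|\leq Ch^{-2}$, and by \eqref{ends} it is $O(h^{-N}e^{-r^2/(40h^2)})$. Minkowski's inequality completes the proof.
\end{proof}

\begin{theorem}\label{th3}
Let $\partial M$ be strictly convex at $p$. There is $\tilde x\in C^\infty(\widetilde M)$ such that the following holds in the neighborhood $O_p=\{\tilde x>-c\}\cap M$ of $p$, for every sufficiently small $c>0$. For each trace-free $(1,1)$-tensor field $f$ there is a smooth vector field $v$, vanishing on $O_p\cap\partial M$, such that $f-\dB v$ is determined in $O_p$ by the values of $L_{1,1}f$ on $O_p$-local geodesics. If these values are zero, then $f=\dB v$ in $O_p$.
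\end{theorem}

\begin{proof}
Since $\Gamma[\partial_x,\partial_x]=0$, the $y$- and $x$-components of $(\dB v)\partial_x$ have the form
\begin{equation}\label{tri}
\partial_xv_y+B_1v_y,\qquad\tfrac{n-1}n\,\partial_xv_x+B_2v_x+Qv_y .
\end{equation}
Here $B_1,B_2$ are smooth functions, the first matrix-valued, and $Q$ is a first order differential operator. Every $x$-line in a cap ends transversally on $\partial M$. Solving linear ordinary differential equations along these lines, first for $v_y$ and then for $v_x$, we find a unique smooth $v$ on a slightly larger cap with
\[
(\dB v)\partial_x=f\partial_x,\qquad v|_{\partial M}=0 .
\]
The field $f-\dB v$ depends linearly on $f$ and has the same data as $f$. So it suffices to show that a trace-free $f$ with $f\partial_x=0$ and with zero data vanishes in $O_p=O_c$.

Extend $f|_{O_c}$ by zero, and let $u_h$ be as in Lemma \ref{data}. Let $q_h$ be the field that Lemma \ref{gauge} assigns to $u_h$, and define $v_h$ by $q_h=e^x\delta_h^*v_h$. Since $c<r^2/40$, these lemmas give
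\[
\|e^x\delta_h^*(f-\dB v_h)\|_{-1}\leq Ch^{-N}e^{-c/h^2},\qquad\|e^x\delta_h^*v_h\|\leq Ch^{-N}.
\]
By \eqref{limit}, we have in the sense of distributions
\[
\dB v_h\to f\ \text{ in }\{x>-c\},\qquad v_h\to0\ \text{ in }\{x>0\}.
\]
In particular, $(\dB v_h)\partial_x\to0$ in $\{x>-c\}$.

Now suppose that $B$ is smooth, that $(\partial_x+B)U_h\to0$ in $\{x>-c\}$, and that $U_h\to0$ in $\{x>0\}$. Then $U_h\to0$ in $\{x>-c\}$. To see this, use an integrating factor to reduce to $B=0$. A test function on $\{x>-c\}$ differs from a translate supported in $\{x>0\}$ by the $x$-derivative of another test function on $\{x>-c\}$, and the assertion follows.

Applying this to the two expressions in \eqref{tri} in turn, we get $v_h\to0$ in $\{x>-c\}$. Hence $f=\lim\dB v_h=0$ there.
\end{proof}

\begin{theorem}\label{th4}
Suppose that $\partial M$ is strictly convex and that $M$ carries a smooth strictly convex function $\rho$. If $f$ is trace-free and $L_{1,1}f=0$, then $f=\dB v$ for a smooth vector field $v$ on $M$ with $v|_{\partial M}=0$.
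\end{theorem}

\begin{proof}
We return to the metric $g$. For an interior point $z$ and a unit vector $\theta$, let $\tau(z,\theta)$ be the exit time of $\gamma_{z,\theta}$. It is finite, as in Theorem \ref{th2}, and smooth, because the exit is transversal. Let $\pi_\theta$ be the orthogonal projection onto $\theta^\perp$. With $d\theta$ the invariant probability measure on the unit sphere $S_zM$, put
\[
Uf(z,\theta)=\pi_\theta\int_0^{\tau(z,\theta)}f_{z,\theta}(t)\theta\,dt,\qquad
\mathcal Vf(z)=-\frac n{n-1}\int_{S_zM}Uf(z,\theta)\,d\theta .
\]
The vector field $\mathcal Vf$ is smooth in the interior of $M$. By \eqref{wedge}, the hypothesis $L_{1,1}f=0$ says that $Uf$ is even in $\theta$. If $v|_{\partial M}=0$, then \eqref{ftc} gives $U\dB v=-\pi_\theta v$. Since $\pi_\theta$ has average $\frac{n-1}n\Id$, it follows that $\mathcal V\dB v=v$.

This identity has a local version. Let $M'$ be either $M$ or a sublevel set of $\rho$ containing $\supp f$, and let $O_c$ be a small cap of $M'$. Suppose that $L_{1,1}f=0$, and that $f=\dB v'$ in $O_c$ with $v'=0$ on $O_c\cap\partial M'$. We claim that
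\begin{equation}\label{loc}
\mathcal Vf=v'\quad\text{in }O_c\setminus\partial M' .
\end{equation}
Let $z\in O_c\setminus\partial M'$ and $dx(\theta)\geq0$. By \eqref{gamma}, $\dot x=0$ implies $\ddot x>0$ along geodesics in the cap. So $x$ increases along $\gamma_{z,\theta}$, which therefore stays in $O_c$ until it leaves $M'$, never to return. Then \eqref{ftc} gives $Uf(z,\theta)=-\pi_\theta v'(z)$. Both sides are even in $\theta$, so this holds for all $\theta$, and \eqref{loc} follows by averaging.

Set $v=\mathcal Vf$. Apply Theorem \ref{th3} and \eqref{loc} at each point of $\partial M$. They show that $v$ is smooth up to $\partial M$, that it vanishes there, and that $f'=f-\dB v$ is zero near $\partial M$. Moreover, $L_{1,1}f'=0$ and $\mathcal Vf'=0$.

If $f'\neq0$, choose $p\in\supp f'$ and $M'$ as in the proof of Theorem \ref{th2}. Theorem \ref{th3} gives $f'=\dB v'$ in a cap of $M'$ at $p$, with $v'=0$ on $\partial M'$. By \eqref{loc}, $v'=\mathcal Vf'=0$. So $f'$ vanishes near $p$, a contradiction.
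\end{proof}

\begin{thebibliography}{99}

\bibitem{HSUZ} M.~V. de Hoop, T.~Saksala, G.~Uhlmann and J.~Zhai, \emph{Generic uniqueness and stability for the mixed ray transform}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem{HSZ} M.~V. de Hoop, T.~Saksala and J.~Zhai, \emph{Mixed ray transform on simple 2-dimensional Riemannian manifolds}, Proc. Amer. Math. Soc. 147 (2019).

\bibitem{HUZ} M.~V. de Hoop, G.~Uhlmann and J.~Zhai, \emph{Inverting the local geodesic ray transform of higher rank tensors}, Inverse Problems 35 (2019).

\bibitem{EG} N.~Eptaminitakis and C.~R. Graham, \emph{Local X-ray transform on asymptotically hyperbolic manifolds via projective compactification}, arXiv:2111.13631.

\bibitem{PSUZ} G.~P. Paternain, M.~Salo, G.~Uhlmann and H.~Zhou, \emph{The geodesic X-ray transform with matrix weights}, Amer. J. Math. 141 (2019).

\bibitem{Sh} V.~A. Sharafutdinov, \emph{Integral Geometry of Tensor Fields}, VSP, Utrecht, 1994.

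\bibitem{SUV1} P.~Stefanov, G.~Uhlmann and A.~Vasy, \emph{Inverting the local geodesic X-ray transform on tensors}, J. Anal. Math. 136 (2018).

\bibitem{SUV2} P.~Stefanov, G.~Uhlmann and A.~Vasy, \emph{Local and global boundary rigidity and the geodesic X-ray transform in the normal gauge}, Ann. of Math. 194 (2021).

\bibitem{UV} G.~Uhlmann and A.~Vasy, \emph{The inverse problem for the local geodesic ray transform}, Invent. Math. 205 (2016), 83--120.

\bibitem{UZ1} G.~Uhlmann and J.~Zhai, \emph{Invertibility of local geodesic transverse and mixed ray transforms I: basic cases}, arXiv:2401.09017.

\bibitem{UZ2} G.~Uhlmann and J.~Zhai, \emph{Invertibility of local geodesic transverse and mixed ray transforms II: higher order tensors}, arXiv:2402.12640.

\bibitem{V} A.~Vasy, \emph{A semiclassical approach to geometric X-ray transforms in the presence of convexity}, arXiv:2012.14307.

\end{thebibliography}

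\end{document}
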